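\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[K-stability of hypersurface pairs]{K-stability of hypersurface pairs, a criterion uniform in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
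We consider pairs formed by a Fano hypersurface of degree $d$ and index at least two, and a hyperplane section. We prove that their K-semistability is decided by an inequality of Hilbert--Mumford type, once a bounded number of forms of bounded degree are allowed as extra coordinates. The bounds depend on $d$ and not on the dimension, and finitely many weight vectors suffice. We also prove that the K-semistable limits of these pairs, and of Fano manifolds of fixed coindex, are defined in all dimensions by a bounded number of equations of bounded degree.
\end{abstract}

\maketitle

\section{Introduction}

Fano hypersurfaces have two natural compact moduli spaces. The one given by Geometric Invariant Theory (GIT) is explicit. The one given by K-stability parametrizes the K\"ahler--Einstein varieties, but its definition involves degenerations of arbitrary complexity. The two agree for cubics: see \cite{LX19,Liu22} for threefolds and fourfolds, and the work of Kong--Shen--Zhao--Zhao and Pan--Wu described in \cite[\S1.3]{LX26} for higher dimensions. In higher degree, K-semistable limits need not be hypersurfaces in projective space \cite{DLT26}. In each fixed dimension they form a bounded family \cite{DS14,Jia20,XZ21}, but the resulting bounds on their equations depend on the dimension.

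Gallardo and Martinez-Garcia \cite{GMG18} treated the GIT of pairs $(X,H)$, where $X=\{f=0\}\subset\PP^{n+1}$ has degree $d$ and $H=\{\ell=0\}$ is a hyperplane, for all $n$ and $d$ at once. They reduced stability, for every value of the parameter $t$, to a finite set of one-parameter subgroups. For cubic surfaces their quotients give K-moduli spaces of the pairs $(X,cD)$, where $D=X\cap H$ \cite{GMGS21}. In this article we obtain a reduction of the same kind for K-stability in every degree. The amount of data that must be added to GIT does not grow with $n$.

Let $n\geq d\geq2$ and $c\in[0,1)\cap\QQ$. We put
\begin{equation}\label{eq:parameters}
r=n+2-d,\qquad \theta=\frac{r-c}{n+1},\qquad a=1-\frac{\theta}{d},\qquad t=\frac ca .
\end{equation}
Choose coordinates $x_0,\dots,x_{n+1}$ and \emph{auxiliary forms} $q_1(x),\dots,q_s(x)$ of degrees $e_j\geq2$. Introduce variables $y_j$ of degree $e_j$, and let $J=(y_j-q_j(x))\subset\CC[x,y]$. A vector $w\in\ZZ^{n+2+s}$ assigns weights to the variables. For a form $g\in\CC[x]$, let $w(g)$ be the largest $\lambda$ such that $g=G(x,q(x))$ for a homogeneous $G$ all of whose monomials have weight at least $\lambda$.

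Let $\ini_wJ$ be the ideal spanned by the parts of lowest weight of the elements of $J$. If it is prime, then $g\mapsto w(g)$ is a valuation, which we call a \emph{test valuation}. It has \emph{complexity at most $M$} if $s\leq M$, all $e_j\leq M$, and $\ini_wJ$ is generated by at most $M$ forms of degree at most $M$. For sufficiently divisible $m$, the mean weight on the degree $m$ part of $\CC[x,y]/\ini_wJ$ has an expansion
\begin{equation}\label{eq:expansion}
m\,S(w)-\tfrac12\beta(w)+o(1),
\end{equation}
which defines $S(w)$ and $\beta(w)$. These numbers do not depend on $(X,H)$. We set
\[
\mu_t(X,H,w)=\bigl(w(f)-d\,S(w)\bigr)+t\bigl(w(\ell)-S(w)\bigr).
\]

\begin{theorem}\label{theorem:criterion}
For every $d\geq2$ there is an integer $M=M(d)$ with the following property. Let $n\geq d$, $c\in[0,1)\cap\QQ$, and let $(X,H)$ be any pair as above. Then $(X,cD)$ is a K-semistable log Fano pair if and only if
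\begin{equation}\label{eq:criterion}
\mu_t(X,H,w)\leq\frac{\beta(w)}{a}
\end{equation}
for every test valuation of complexity at most $M$ whose degrees and weights belong to the finite set $W_{n,M}$ of Definition \ref{definition:fundamental}.
\end{theorem}

If $s=0$, then $\beta(w)=0$, $S(w)$ is the mean of the $w_i$, and \eqref{eq:criterion} is the inequality defining $t$-semistability in \cite{GMG18}. Auxiliary forms are needed for every $d\geq4$. Indeed, the union of smooth hypersurfaces of degrees $2$ and $d-2$ is GIT semistable, and it is not normal.

\begin{corollary}\label{corollary:walls}
There is an integer $M'=M'(d)$ such that, for each $n\geq d$, some set of at most $(n+2)^{M'n}$ rational numbers has the following property. For every $(X,H)$, the set of $c\in[0,1)\cap\QQ$ for which $(X,cD)$ is K-semistable is empty or is cut out by a closed interval with endpoints in that set.
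\end{corollary}

Next we turn to the boundary of the K-moduli space. A limit $Y$ of hypersurfaces carries a limit $L$ of the hyperplane class (see Section \ref{sec:setting}). It is a Weil divisor, and in general it is not Cartier. We say that an $n$-dimensional $(Y,L)$ has \emph{complexity at most $M$} if
\[
R(Y,L):=\bigoplus_{m\geq0}H^0(Y,mL)\cong\CC[x_0,\dots,x_p,y_1,\dots,y_s]/(G_1,\dots,G_k),
\]
where $\deg x_i=1$, $p\leq n+M$, $s,k\leq M$, and the $y_j$ and $G_i$ have degree at most $M$. A minimal presentation then satisfies the same bounds.

\begin{theorem}\label{theorem:limits}
Let $(Y,L)$ be one of the following:
\begin{enumerate}[(i)]
\item a limit of hypersurfaces of degree $d$ and dimension $n\geq d$, such that $(Y,cD_Y)$ is K-semistable for some $D_Y\in|L|$ and $c\in[0,1)\cap\QQ$;
\item a K-semistable limit of $n$-dimensional Fano manifolds $(X,L_X)$ with $-K_X\sim(n+1-e)L_X$.
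\end{enumerate}
Then the complexity of $(Y,L)$, and the least $m>0$ such that $mL$ is very ample, are bounded in terms of $d$ alone in case (i), and of $e$ alone in case (ii).
\end{theorem}

Consequently, the limits of all dimensions are obtained by substituting forms into one bounded family of systems of equations.

\begin{corollary}\label{corollary:formats}
In Theorem \ref{theorem:limits} there is an integer $M'$, depending only on $d$ or $e$, such that
\[
R(Y,L)\cong\CC[x,y]/\bigl(G_1(\varphi(x),y),\dots,G_k(\varphi(x),y)\bigr).
\]
Here $\varphi$ is a regular sequence of forms, and $\CC[u,y]/(G_1,\dots,G_k)$ is a graded Gorenstein domain with canonical singularities, given by at most $M'$ generators and relations of degree at most $M'$. If $n\geq M'$ and $Y$ is smooth in codimension $M'$, then $Y$ is a weighted complete intersection.
\end{corollary}

These results follow from a statement in which no smoothing appears.

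\begin{definition}\label{definition:admissible}
Let $C\geq1$, let $Y$ be a Fano variety of dimension $n$, and let $L$ be a Weil divisor with $-K_Y\sim rL$. Put $\rho=\bigl(1+\frac{C}{n+1}\bigr)^{-1}$. The pair $(Y,L)$ is \emph{$C$-admissible} if
\begin{enumerate}[(i)]
\item $r\geq\rho(n+1)$, and $A_Y(v)\geq\rho(n+1)S_L(v)$ for all divisorial valuations $v$;
\item $L^n\geq1/C$ and $h^0(Y,L)\geq n+1-C$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{theorem:bounded}
For every $C$ there is an integer $M=M(C)$ such that every $C$-admissible pair $(Y,L)$, of any dimension, has complexity at most $M$, and $mL$ is very ample for some $0<m\leq M$.
\end{theorem}

The inequality for valuations cannot be dropped. If $2s<n+2$, then $s$ general quadrics in $x_0,\dots,x_{n+1}$ define a Fano variety in $\PP(1^{n+2},2^s)$. It is a limit of $\PP^{n+1}$ on which $2L$ is Cartier, and its complexity is at least $s$.

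Bounding the Cartier index of $L$ by local volumes, and then studying $|L|$, is the method of \cite{LX19,Liu22}. For cubics and quartics, \cite{LX26} proceeds by classifying the image of $|L|$, and also uses its log canonical threshold. We need no classification. A convexity argument shows that the fibres of $|L|$ have bounded dimension (Section \ref{sec:rank}), and a Jacobian estimate shows that its threshold differs from $n$ by a bounded amount (Section \ref{sec:ladder}). We can then cut $Y$ down to bounded dimension, as in T.~Fujita's ladders \cite{Fuj90}.

\subsection{Conventions and notation}
We work over $\CC$ and follow \cite{KM98}. Fano varieties and log Fano pairs are klt. Let $L$ be an ample $\QQ$-Cartier Weil divisor on a normal projective variety $Y$, and put $R=R(Y,L)$. For a valuation $v$, we write $A(v)$ for the log discrepancy. We write $S(v)=S_L(v)$ for the limit, as $m\to\infty$, of the largest mean value of $v/m$ on a basis of $R_m$.

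Suppose $-(K_Y+\Delta)\sim_\QQ r'L$ with $r'>0$, and put $\beta_{Y,\Delta}=A_{Y,\Delta}-r'S_L$. Then $(Y,\Delta)$ is a K-semistable log Fano pair if and only if $\beta_{Y,\Delta}(v)\geq0$ for all divisorial $v$ \cite{Fuj19,Li17}. The infimum of $A/S$ does not change if we allow quasi-monomial valuations \cite{BJ20}.

A $\mathbb G_m$-invariant valuation $u$ on the cone $\widehat Y=\Spec R$ has the form $u(g)=v(g)+b\deg g$ on homogeneous elements, where $v$ is a possibly trivial valuation on $Y$. It is non-negative on $R$ exactly when $b\geq0$, and
\begin{equation}\label{eq:cone}
A_{\widehat Y,\widehat\Delta}(u)=A_{Y,\Delta}(v)+r'b,\qquad S(u)=S(v)+b .
\end{equation}
Hence $\beta_{Y,\Delta}(v)=A(u)-r'S(u)$ for any $b$. If $Y$ is Fano and $-K_Y\sim rL$, then $\widehat Y$ is klt and Gorenstein, and $\omega_R\cong R(-r)$. For these facts on cones see \cite{Kol04} and \cite[\S2.4]{LZ22}.

\section{K-stability setting}\label{sec:setting}

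Let $\pi\colon\mathcal Y\to T$ be a flat projective family of Fano varieties over a smooth curve, with $K_{\mathcal Y}$ $\QQ$-Cartier, and let $Y$ be the fibre over $0\in T$. Suppose that $-K_{\mathcal Y}\sim r\mathcal L^\circ$ on $\mathcal Y\setminus Y$, where $\mathcal L^\circ$ is Cartier. Let $\mathcal L$ be the closure of $\mathcal L^\circ$. Since $\mathcal Y$ is smooth along the smooth locus of $Y$, the restriction $L=\mathcal L|_Y$ is a Weil divisor. We call $(Y,L)$ a \emph{limit} of the other polarized fibres. The following lemma is standard; compare \cite{LX19}.

\begin{lemma}\label{lemma:limit}
We have $-K_Y\sim rL$. For $m\geq0$ the sheaf $\pi_*\OO(m\mathcal L)$ is locally free, with fibre $H^0(Y,mL)$ at $0$. In particular, $(Y,L)$ has the Hilbert function and the degree of the other fibres.
\end{lemma}
\begin{proof}
After shrinking $T$, the prime divisor $Y$ is principal. So $-K_{\mathcal Y}\sim r\mathcal L$, and $\mathcal L$ is $\QQ$-Cartier. By inversion of adjunction $\mathcal Y$ is klt. Hence $\OO(m\mathcal L)$ is Cohen--Macaulay \cite[Corollary 5.25]{KM98} and restricts to $\OO_Y(mL)$. By Kawamata--Viehweg vanishing it has no higher cohomology on the fibres, and we conclude by base change.
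\end{proof}

\begin{lemma}\label{lemma:regular}
Let $Y$ be Fano of dimension $n$ with $-K_Y\sim rL$, and let $u$ be an invariant divisorial valuation that is non-negative on $R$. For every homogeneous regular sequence $g_1,\dots,g_k$ of positive degrees,
\[
(n+1)S(u)\geq\sum_i\frac{u(g_i)}{\deg g_i}.
\]
If $(Y,L)$ is $C$-admissible, then $A_{\widehat Y}(u)\geq\rho\sum_i u(g_i)/\deg g_i$.
\end{lemma}
\begin{proof}
Replace the $g_i$ by powers of a common degree $\nu$. Taking $\nu$ divisible enough, extend them to a system of parameters of degree $\nu$. The ring $R$ is free over $\CC[g_1,\dots,g_{n+1}]$, with a finite homogeneous basis $\{b_j\}$. The products $g^\alpha b_j$ of degree $m$ form a basis of $R_m$. By symmetry, the mean of each $\alpha_i$ on this basis is $m/(\nu(n+1))+O(1)$. This gives the first inequality. The second follows because $A(u)\geq\rho(n+1)S(u)$ by \eqref{eq:cone}.
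\end{proof}

\begin{lemma}\label{lemma:index}
If $(Y,L)$ is $C$-admissible, then $r\geq n+1-C$, $L^n\leq\exp(C)$, and $jL$ is Cartier for $j=\lfloor C\exp(C)\rfloor!$.
\end{lemma}
\begin{proof}
The first claim holds since $\rho\geq1-C/(n+1)$. By \cite[Theorem D]{BJ20}, the normalized volume at every point of $Y$ is at least $n^n\rho^nL^n\geq n^n\exp(-C)L^n$. Normalized volumes are at most $n^n$ \cite{LX19}, and a quasi-\'etale cover multiplies them by its degree \cite[Theorem 1.3]{XZ21}. Apply this to the local index one covers of $L$.
\end{proof}

The next proposition moves the problem from $X$ to the ambient space. It is a logarithmic form of the cone construction of \cite{LL19} and \cite[\S2.4]{LZ22}; see also \cite{SZZ23}.

\begin{proposition}\label{proposition:ambient}
With the notation \eqref{eq:parameters}, let $\Delta=aX+cH$. Then $(X,cD)$ is a K-semistable log Fano pair if and only if $(\PP^{n+1},\Delta)$ is.
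\end{proposition}
\begin{proof}
We have $n+2-\deg\Delta=(n+2)\theta$ and $1-a=\theta/d$. Let $y$ have degree $d$. The family $\{f=\tau y\}$, $\tau\in\mathbb A^1$, degenerates $(\PP^{n+1},\Delta)$ to the cone
\[
Z=\Proj\,(\CC[x]/(f))[y],\qquad \Delta_Z=a\{y=0\}+c\{\ell=0\}.
\]
Its affine cone is $\widehat X\times\mathbb A^1$, so $(Z,\Delta_Z)$ is klt if and only if $(X,cD)$ is.

Assume that they are klt. K-semistability of $(Z,\Delta_Z)$ can be tested on valuations invariant under scaling $y$ \cite{Zhu21}. On the affine cone these are $u(\sum g_iy^i)=\min_i(u_0(g_i)+ib)$, where $u_0$ is an invariant valuation on $\widehat X$. We have
\[
A(u)=A(u_0)+(1-a)b,\qquad (n+2)S(u)=(n+1)S(u_0)+b/d .
\]
Therefore $A(u)-(n+2)\theta S(u)=A(u_0)-(r-c)S(u_0)$. So $(Z,\Delta_Z)$ is K-semistable if and only if $(X,cD)$ is.

If $(Z,\Delta_Z)$ is K-semistable, so is $(\PP^{n+1},\Delta)$, by openness \cite{BLX22}. Conversely, let $(\PP^{n+1},\Delta)$ be K-semistable. A prime component $X'$ of $X$ of degree $d'$ has $S(\ord_{X'})=1/(d'(n+2))$, so
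\[
0\leq\beta_{\PP^{n+1},\Delta}(\ord_{X'})\leq\theta/d-\theta/d'.
\]
Hence $X$ is integral and $\beta_{\PP^{n+1},\Delta}(\ord_X)=0$. The degeneration induced by $\ord_X$ is the one above. It is special by \cite[Theorem 4.1]{BX19}, and its central fibre is K-semistable by \cite[Lemma 3.1]{LWX21}.
\end{proof}

\section{The image of the hyperplane system}\label{sec:rank}

In this section $(Y,L)$ is $C$-admissible and $R_1\neq0$. Let $\kappa$ be the dimension of the image of the rational map given by $|L|$. Choose algebraically independent $z_0,\dots,z_\kappa\in R_1$ and put $\zeta_i=z_i/z_0$. Every element of $R_1/z_0$ is algebraic over $\CC(\zeta_1,\dots,\zeta_\kappa)$.

We use an Okounkov body at a very general point. Its special shape comes from differentiating sections, an idea of \cite{EKL95} which is developed for Okounkov bodies in \cite{FL25}.

\begin{proposition}\label{proposition:rank}
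There is $Q=Q(C)$ such that $h^0(Y,L)\leq\kappa+1+Q$. In particular, $n-\kappa\leq C+Q$.
\end{proposition}
\begin{proof}
Extend $\zeta_1,\dots,\zeta_\kappa$ to a transcendence basis $\zeta_1,\dots,\zeta_n$ of $K=\CC(Y)$, with dual derivations $\partial_i$. Choose positive numbers $a_1,\dots,a_n$, linearly independent over $\QQ$, with $|a_i-1|<\eta$ for $i\leq\kappa$ and $a_i<\eta$ for $i>\kappa$. Here $\eta>0$ is small. Order $\ZZ_{\geq0}^n$ by the value of $\sum a_i\alpha_i$.

Let $\mathbf g$ be a vector whose entries form a basis of $R_m/z_0^m\subset K$. Let $\Gamma_m$ be the set of $\alpha$ such that $\partial^\alpha\mathbf g$ is not in the $K$-span of the $\partial^{\alpha'}\mathbf g$ with $\alpha'<\alpha$. Differentiating a linear relation shows that the complement of $\Gamma_m$ is stable under increasing a coordinate. So $\Gamma_m$ is stable under decreasing a coordinate.

At a very general point $y\in Y$, all the matrices $(\partial^{\alpha'}\mathbf g(y))_{\alpha'\leq\alpha}$ have their generic rank. Hence $\Gamma_m$ is the set of lowest exponents of the Taylor series, in $\zeta-\zeta(y)$, of the non-zero elements of $R_m/z_0^m$. In particular $|\Gamma_m|=\dim R_m$, and the closure $\Sigma$ of $\bigcup_m\Gamma_m/m$ is an Okounkov body of $L$. It is a convex body in which the sets $\Gamma_m/m$ equidistribute \cite{Bou14}. It is stable under decreasing a coordinate within the positive orthant. The set $\Gamma_1\subset\Sigma$ is supported on the first $\kappa$ coordinates, and it contains $0$ and the first $\kappa$ unit vectors.

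Let $\xi$ be a uniformly distributed random point of $(n+1)\Sigma$, and put $m_i=\EE\,\xi_i$. The monomial valuation at $y$ with weights $a_i$ has $A=\sum a_i$ and $(n+1)S=\sum a_im_i$. For small $\eta$, admissibility therefore gives $\sum_{i\leq\kappa}m_i\leq\kappa/\rho+1$. Thus
\begin{equation}\label{eq:budget}
\sum_{i\leq\kappa}(m_i-1)\leq C+1 .
\end{equation}

Let $\phi\geq0$ be concave and homogeneous of degree one on the orthant, and let $p\in\Sigma$. For $0\leq\varepsilon\leq1$ we have $\phi\geq\varepsilon\phi(p)$ on $\varepsilon p+(1-\varepsilon)\Sigma$, a subset of $\Sigma$ of relative volume $(1-\varepsilon)^n$. Integrating over $\varepsilon$ gives
\begin{equation}\label{eq:concave}
\EE\,\phi(\xi)\geq\phi(p).
\end{equation}
In particular $p_i\leq m_i$. With \eqref{eq:budget}, this gives $1\leq m_i\leq C+2$ for $i\leq\kappa$.

We claim that if $p\in\Gamma_1$, $\sum_kp_k\geq2$ and $p_i\geq1$, then
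\begin{equation}\label{eq:heavy}
m_i-1\geq\frac{1}{4C+10}.
\end{equation}
This is clear if $p_i\geq2$. Otherwise $p_k\geq1$ for some $k\neq i$, and \eqref{eq:concave} gives $\EE\min(\xi_i,\xi_k)\geq1$. So $m_i-1\geq\EE\,(\xi_i-\xi_k)_+$. Conditionally on the other coordinates, $\xi_k$ is uniform on an interval $[0,\Lambda]$, and $\EE\,\Lambda=2m_k$. The conditional mean of $(\xi_i-\xi_k)_+$ is $\xi_i^2/(2\Lambda)$ if $\xi_i\leq\Lambda$, and $\xi_i-\Lambda/2$ otherwise. By the Cauchy--Schwarz inequality,
\[
\EE\,(\xi_i-\xi_k)_+\geq\EE\,\frac{\xi_i^2}{2(\xi_i+\Lambda)}\geq\frac{m_i^2}{2(m_i+2m_k)}\geq\frac1{2(1+2m_k)}.
\]
This proves the claim.

By \eqref{eq:budget}, at most $(C+1)(4C+10)$ indices $i\leq\kappa$ satisfy \eqref{eq:heavy}. Apart from $0$ and the unit vectors, every point of $\Gamma_1$ is supported on these indices and has entries at most $C+2$. We may take $Q=(C+3)^{(C+1)(4C+10)}$.
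\end{proof}

\section{Reduction to bounded dimension}\label{sec:ladder}

We keep the notation of Section \ref{sec:rank} and put $q=n-\kappa$. Here \emph{bounded} means bounded in terms of $C$ alone. Thus $q$ and the integer $j$ of Lemma \ref{lemma:index} are bounded.

\begin{lemma}\label{lemma:complete}
There are a bounded integer $m>0$ and $g_1,\dots,g_q\in R_m$ such that $z_0,\dots,z_\kappa,g_1,\dots,g_q$ are algebraically independent.
\end{lemma}
\begin{proof}
We may assume $q\geq1$. Let $U\subset Y$ be a dense smooth open set on which $z_0\neq0$ and $(\zeta_1,\dots,\zeta_\kappa)$ is a submersion. Let $F$ be the closure of a component of a non-empty fibre in $U$. By \cite[Theorem 1]{EKL95}, the ample Cartier divisor $jL|_F$ has Seshadri constant at least $1/q$ at a very general point $y\in F\cap U$. Put $p=jq$. Then $pL\cdot B\geq\operatorname{mult}_yB$ for every curve $B\subset F$.

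Subtracting multiples of $z_0$ from $z_1,\dots,z_\kappa$, we may assume that $\zeta_1,\dots,\zeta_\kappa$ vanish at $y$. Complete them by $\psi_1,\dots,\psi_q$ to local coordinates, and consider the $\mathfrak m_y$-primary ideal sheaf
\[
\mathfrak a=(\zeta_1,\dots,\zeta_\kappa)^p+(\psi_1,\dots,\psi_q).
\]
Let $\sigma\colon Y'\to Y$ be a log resolution of $\mathfrak a$ near $y$ which is an isomorphism away from $y$. Write $\mathfrak a\OO_{Y'}=\OO(-E)$.

The divisor $p\sigma^*L-E$ is nef. It suffices to check this on the strict transform $B'$ of a curve $B$ through $y$. If $B\subset F$, then $E\cdot B'=\operatorname{mult}_yB\leq pL\cdot B$. Otherwise some $z_i$ with $i\geq1$ does not vanish identically on $B$. Since $\zeta_i^p\in\mathfrak a$, we again get $E\cdot B'\leq pL\cdot B$.

Put $s=\lceil\kappa/p\rceil+q+1$ and $m=ps+1-r$. Then $m\leq C+p(q+2)$ by Lemma \ref{lemma:index}, and $(m+r)\sigma^*L-sE$ is nef and big. Kawamata--Viehweg vanishing on the klt variety $Y'$ gives
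\[
H^1\bigl(Y,\OO_Y(mL)\otimes\mathcal J\bigr)=0,\qquad\mathcal J=\sigma_*\OO(K_{Y'/Y}-sE).
\]
Let $v$ be the monomial valuation with $v(\zeta_i)=1/p$ and $v(\psi_i)=1$. Every element of the multiplier ideal $\mathcal J$ has value greater than $s\,v(\mathfrak a)-A(v)\geq1$. So $\mathcal J\subset\mathfrak m_y^2$, and $R_m\to\OO_y/\mathfrak m_y^2$ is surjective. In particular $m>0$. Choose $g_i$ with $g_i/z_0^m\equiv\psi_i$ modulo $\mathfrak m_y^2$.
\end{proof}

Let $I\subset R$ be the ideal generated by $R_1$, and let $\tau=\lct(\widehat Y;I)$.

\begin{lemma}\label{lemma:ladder}
Let $0\leq l<\tau$ be an integer, and let $h_1,\dots,h_l\in R_1$ be general. Then $R/(h_1,\dots,h_l)$ is a klt domain of dimension $n+1-l$ in which the image of $I$ is non-zero. In particular, $\tau$ is at most the height of $I$.
\end{lemma}
\begin{proof}
Suppose $1\leq l<\tau'<\tau$ with $\tau'$ rational, and let $V=\{h_1=0\}\subset\widehat Y$. Bertini's theorem on a log resolution of $I$ shows that $(\widehat Y,V+I^{\tau'-1})$ is plt. So $V$ is normal, and it is connected because it is a cone. It is not contained in the zero locus of $I$, which has no divisorial component since $\tau>1$. As $V$ is Cartier, adjunction shows that $(V,(I|_V)^{\tau'-1})$ is klt. Now repeat. The last claim follows by taking $l=\lceil\tau\rceil-1$.
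\end{proof}

\begin{proposition}\label{proposition:threshold}
The difference $n+1-\tau$ is bounded.
\end{proposition}
\begin{proof}
Let $\Omega$ be a generator of $\omega_R$, which has degree $r$. With $m$ and the $g_i$ as in Lemma \ref{lemma:complete}, write
\[
dz_0\wedge\dots\wedge dz_\kappa\wedge dg_1\wedge\dots\wedge dg_q=h\,\Omega .
\]
Then $h\in R$ is non-zero and homogeneous, and $\deg h=\kappa+1+qm-r\leq C+qm$.

An equivariant log resolution gives an invariant divisorial valuation $u$ on $\widehat Y$ with $u(I)=1$ and $A(u)=\tau$. A wedge product of logarithmic differentials has at most a simple pole along any divisor. Hence
\begin{equation}\label{eq:jacobian}
u(h)+A(u)\geq\sum_iu(z_i)+\sum_iu(g_i)\geq\kappa+1 .
\end{equation}

It remains to bound $u(h)$. It is zero if $\deg h=0$, so assume $\deg h>0$. Let $b$ be the height of $I$. Since $R$ is Cohen--Macaulay, $h$ and $b-1$ general elements of $R_1$ form a regular sequence. By Lemmas \ref{lemma:regular} and \ref{lemma:ladder},
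\[
\rho\Bigl(b-1+\frac{u(h)}{\deg h}\Bigr)\leq A(u)=\tau\leq b .
\]
So $u(h)/\deg h\leq b(1/\rho-1)+1\leq C+1$. Now \eqref{eq:jacobian} gives
\[
\tau\geq n+1-q-(C+1)(C+qm).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:bounded}]
If $R_1=0$, then $n<C$ and we put $l=0$. Otherwise we put $l=\max(0,\lceil\tau\rceil-2)$. In both cases $n'=n-l$ is bounded and at least $1$. By Lemma \ref{lemma:ladder}, the ring $R'=R/(h_1,\dots,h_l)$ is a klt Gorenstein domain for general $h_i\in R_1$.

Therefore $Y'=\Proj R'$, with its orbifold boundary $B'$, is a log Fano pair of dimension $n'$ \cite{Kol04}. The divisor $jL|_{Y'}$ is ample and Cartier, and $jL|_{Y'}-(K_{Y'}+B')$ is ample. By Koll\'ar's effective base point free theorem \cite[Theorem 1.1]{Kol93}, the system $|\nu L|_{Y'}|$ is free for $\nu=2j(n'+2)!\,(n'+1)$. Its space of sections is $R'_\nu$, since $R'$ is normal. So $R$ has a system of parameters consisting of $h_1,\dots,h_l$ and $n'+1$ elements of degree $\nu$.

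The ring $R$ is free over the polynomial ring on these parameters. Its rank is $\nu^{n'+1}L^n$, which is bounded by Lemma \ref{lemma:index}. Since $\omega_R\cong R(-r)$, a homogeneous basis has degrees at most
\[
l+(n'+1)\nu-r\leq C+(n'+1)\nu .
\]
The parameters and the basis generate $R$, and the multiplication table of the basis generates the relations. This bounds the complexity, say by $M_0$.

Finally, a monomial of degree at least $M_0\cdot M_0!$ in the generators has a factor of degree $M_0!$, formed by generators of a single degree. So the Veronese subring of $R$ of degree $M_0\cdot M_0!$ is generated by its first graded piece. The corresponding multiple of $L$ is very ample.
\end{proof}

\section{Families of K-semistable limits}\label{sec:limits}

For Fano manifolds of fixed coindex we need a lower bound for $h^0(L)$. We derive it from an upper bound for all $h^0(mL)$. For upper bounds obtained in this way from slope semistability, see \cite{LyZ26}.

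\begin{lemma}\label{lemma:coindex}
Let $X$ be a K-semistable Fano manifold of dimension $n$ with $-K_X\sim rL$, where $r=n+1-e\geq1$. Then $|h^0(X,L)-n|$ is bounded in terms of $e$.
\end{lemma}
\begin{proof}
The bundle $\Omega_X$ is slope semistable \cite[Theorem 1.3]{Li21}, and hence so are its symmetric powers. Filter the trivial bundle $H^0(X,mL)\otimes\OO_X$ by the kernels of the jet maps. The $i$-th quotient embeds in $\operatorname{Sym}^i\Omega_X\otimes\OO(mL)$. If its rank is $q_i$, taking degrees gives $\sum_iq_i(m-ir/n)\geq0$.

The monomials of degree at most $k$ in $n$ variables have mean degree $kn/(n+1)$, and $q_i\leq\binom{n+i-1}{i}$. With $\rho_0=r/(n+1)\leq1$, it follows that
\[
h^0(X,mL)\leq\binom{n+\lceil m/\rho_0\rceil}{n}.
\]
The integers $k=\lceil m/\rho_0\rceil$ are distinct and satisfy $m\geq\rho_0k-1$. So, for $0<z<1$,
\[
\sum_mh^0(X,mL)z^m\leq z^{-1}(1-z^{\rho_0})^{-n-1}\leq z^{-1}\rho_0^{-n-1}(1-z)^{-n-1}.
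\]
By Kodaira vanishing, the left side is $N(z)(1-z)^{-n-1}$ for a polynomial $N$ of degree at most $e$. Moreover
\begin{equation}\label{eq:rho}
\frac1{\rho_0}=1+\frac er\leq1+\frac{e(e+1)}{n+1}.
\end{equation}
Hence $0<N\leq2\exp(e(e+1))$ on $[\frac12,1)$. This bounds the coefficients of $N$, and $h^0(X,L)=n+1+N'(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:limits}]
By Theorem \ref{theorem:bounded} it suffices to check admissibility. In case (i), Lemma \ref{lemma:limit} gives $L^n=d$ and $h^0(L)=n+2$. K-semistability gives
\[
A_Y\geq A_{Y,cD_Y}\geq(r-c)S_L\geq(n+1-d)S_L .
\]
Since $n\geq d$, the pair is $d(d+1)$-admissible, by the estimate \eqref{eq:rho} with $e=d$.

In case (ii) we have $A_Y\geq rS_L$, and the general fibre is K-semistable by \cite{BLX22}. Lemmas \ref{lemma:limit} and \ref{lemma:coindex} show that $L^n\geq1$ and that $n-h^0(L)$ is bounded in terms of $e$. We conclude by \eqref{eq:rho}.
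\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:formats}]
Expand the relations of $R=R(Y,L)$ as polynomials in the $y_j$. Their coefficients are a bounded number of forms in $x$ of bounded degree. By the theorem of Ananyan and Hochster \cite[Theorem B]{AH20}, they lie in a subring generated by a regular sequence of forms $\varphi$, whose length and degrees are bounded independently of the number of variables. Thus
\[
R=\CC[x]\otimes_{\CC[u]}F,\qquad F=\CC[u,y]/(G_1,\dots,G_k),
\]
where $u\mapsto\varphi$. Since $\CC[x]$ is free over $\CC[u]$, the ring $R$ is free over $F$ and contains it as a direct summand. So $F$ is a Gorenstein domain. It has rational singularities by \cite{Bou87}, and hence canonical singularities.

The fibre of $\widehat Y\to\Spec F$ over the vertex has codimension $\dim F\leq M'$. Under the last hypothesis of the corollary, $\widehat Y$ is regular at a generic point of this fibre. By flatness $F$ is regular at its vertex. So $(G_1,\dots,G_k)$ is generated by a regular sequence, and so is its extension to $\CC[x,y]$.
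\end{proof}

\section{A finite set of weights}\label{sec:weights}

The following definition extends the fundamental set of \cite{GMG18} to include auxiliary variables.

\begin{definition}\label{definition:fundamental}
The \emph{fundamental set} $W_{n,M}$ consists of the tuples $(e_1,\dots,e_s;w)$ such that:
\begin{enumerate}[(1)]
\item $0\leq s\leq M$ and $2\leq e_j\leq M$;
\item $w\in\ZZ^{n+2+s}$ is primitive;
\item $w$ spans the solution space of a linear system formed by $w_0=0$ and some equations $\langle\mathbf m,w\rangle=\langle\mathbf m',w\rangle$, where $\mathbf m,\mathbf m'$ are monomials in $x,y$ of the same degree, at most $M$.
\end{enumerate}
By Cramer's rule and Hadamard's inequality, $|w_i|\leq(2M)^{n+M}$. So the set is finite.
\end{definition}

A test valuation defines a test configuration of $\PP^{n+1}$ with integral central fibre $\Proj\CC[x,y]/\ini_wJ$. Hence $w(g)=v(g)+b\deg g$, where $v$ is divisorial or trivial. By \eqref{eq:expansion}, $\beta(w)$ is the Donaldson--Futaki invariant of this configuration, and it equals $\beta_{\PP^{n+1}}(v)$ \cite{BHJ17,Fuj19}. For $\Delta=aX+cH$ we obtain
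\begin{equation}\label{eq:beta}
\beta_{\PP^{n+1},\Delta}(v)=\beta(w)-a\,\mu_t(X,H,w).
\end{equation}
Both sides are unchanged if a multiple of the vector of degrees is added to $w$.

\begin{lemma}\label{lemma:destabilizer}
There is $M=M(d)\geq d$ such that, if $(\PP^{n+1},\Delta)$ is not a K-semistable log Fano pair, then \eqref{eq:criterion} fails for some test valuation of complexity at most $M$.
\end{lemma}
\begin{proof}
For $\lambda\in[0,1]$ put
\[
\delta_\lambda=\inf_v\frac{A_{\PP^{n+1}}(v)-\lambda v(\Delta)}{S(v)},
\]
where $v$ is divisorial and $S=S_{\OO(1)}$. Lemma \ref{lemma:regular} gives $v(\Delta)\leq(n+2)\deg(\Delta)S(v)$, so $\delta_\lambda$ is continuous. We have $\delta_0=n+2$, and $\delta_1<(n+2)\theta$ by hypothesis. Choose a rational $\lambda$ with
\[
(n+1)\theta\leq\delta_\lambda<(n+2)\theta .
\]
Then $(\PP^{n+1},\lambda\Delta)$ is a log Fano pair which is not K-semistable.

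We apply the optimal destabilization theorem \cite[Theorem 1.2]{LXZ22}, \cite{BLZ22}. It says that $\delta_\lambda$ is computed by a divisorial valuation $v$, that $v$ induces a special test configuration, and that the central fibre $(Y,\lambda\Delta_Y)$ has the same stability threshold as $(\PP^{n+1},\lambda\Delta)$. Since $\lambda\leq1$ and $\delta_\lambda<(n+2)\theta$, we have $\beta_{\PP^{n+1},\Delta}(v)<0$.

On the total space, the canonical divisor and the boundary are both proportional to the closure of a hyperplane. So they are $\QQ$-Cartier, and $(Y,L)$ is a limit of $(\PP^{n+1},\OO(1))$. By Lemma \ref{lemma:limit},
\[
-K_Y\sim(n+2)L,\qquad L^{n+1}=1,\qquad h^0(L)=n+2,
\]
and $R(Y,L)$ is the graded ring of $\CC[x]$ associated with $v$. Furthermore,
\[
A_Y\geq A_{Y,\lambda\Delta_Y}\geq\delta_\lambda S_L\geq(r-c)S_L\geq(n+1-d)S_L .
\]
Since $n\geq d$, we have $\frac{n+2}{n+1-d}\leq1+\frac{(d+1)(d+2)}{n+2}$. So the $(n+1)$-dimensional pair $(Y,L)$ is $(d+1)(d+2)$-admissible. By Theorem \ref{theorem:bounded} it has complexity at most some $M=M(d)\geq d$.

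Choose minimal generators of $R(Y,L)$ that are homogeneous for the degree and for $v$. Lift them to a basis $x$ of the linear forms and to forms $q_1,\dots,q_s$, and let $w$ be the vector of their values under $v$. Then $w(g)=v(g)$ for every form $g$, and $\CC[x,y]/\ini_wJ=R(Y,L)$ is a minimal presentation. The lemma follows from \eqref{eq:beta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:criterion}]
If $(X,cD)$ is K-semistable, then \eqref{eq:criterion} holds for all test valuations, by Proposition \ref{proposition:ambient} and \eqref{eq:beta}. Otherwise, the same proposition and Lemma \ref{lemma:destabilizer} give data $(x,q,w)$ of complexity at most $M$ for which \eqref{eq:beta} is negative. We may assume $w_0=0$. It remains to move $w$ into the fundamental set.

Let $\sigma$ be the cone of vectors $w'$ with $w'_0=0$ such that
\[
\langle\mathbf m,w\rangle\leq\langle\mathbf m',w\rangle\quad\Longrightarrow\quad\langle\mathbf m,w'\rangle\leq\langle\mathbf m',w'\rangle
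\]
for all monomials $\mathbf m,\mathbf m'$ of the same degree, at most $M$. It contains $w$. Comparing each variable with a power of $x_0$ shows that it contains no line. So it is spanned by its extremal rays, whose primitive generators give elements of $W_{n,M}$.

Let $w'\in\sigma$ be integral. Every form $G\in\CC[x,y]$ of degree at most $M$ satisfies $\ini_w\ini_{w'}G=\ini_wG$. Choose at most $M$ forms $G_i\in J$, of degree at most $M$, whose $w$-initial forms generate $\ini_wJ$. The ideal generated by the $\ini_{w'}G_i$ is contained in $\ini_{w'}J$, and its $w$-initial ideal contains $\ini_wJ$. Comparing Hilbert functions, we find that the $\ini_{w'}G_i$ generate $\ini_{w'}J$ and that
\begin{equation}\label{eq:initial}
\ini_w\ini_{w'}J=\ini_wJ .
\end{equation}
A homogeneous ideal with a prime initial ideal is prime. So $(x,q,w')$ defines a test valuation of complexity at most $M$.

We now check that \eqref{eq:beta} is linear in $w'\in\sigma$. The ideal $\ini_wJ$ is homogeneous for every such $w'$. By \eqref{eq:initial}, it has the same Hilbert function as $\ini_{w'}J$ for the bigrading by degree and $w'$-weight. So $S(w')$ and $\beta(w')$ are linear.

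Write $f=F(x,q(x))$ with $\ini_wF\notin\ini_wJ$. Since $d\leq M$, equation \eqref{eq:initial} gives $\ini_{w'}F\notin\ini_{w'}J$. Hence $w'(f)$ is the $w'$-weight of any fixed monomial of $\ini_wF$, which is linear in $w'$. The same applies to $\ell$. Thus \eqref{eq:beta} is linear on $\sigma$. Being negative at $w$, it is negative on an extremal ray.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:walls}]
Below, the implied constants depend only on $d$. A weight vector in $W_{n,M}$ is determined up to sign by $n+s$ equations, chosen among $(n+2)^{O(1)}$. So $|W_{n,M}|\leq(n+2)^{O(n)}$.

Fix an element of $W_{n,M}$, and consider the test valuations of complexity at most $M$ with these degrees and weights. As in the proof of Corollary \ref{corollary:formats}, the ideal $\ini_wJ$ is a flat extension of an ideal generated in bounded degree in boundedly many variables. So its minimal free resolution has bounded total rank and bounded degrees. Each generator in the resolution has the degree and weight of some monomial. Hence there are $(n+2)^{O(1)}$ possible bigraded Hilbert series, and these determine $S(w)$ and $\beta(w)$. The numbers $w(f)$ and $w(\ell)$ are also weights of monomials of bounded degree.

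Since $a$ is affine in $c$ and $at=c$, the expression \eqref{eq:beta} is an affine function of $c$ with rational coefficients. We have shown that at most $(n+2)^{O(n)}$ such functions occur. By Theorem \ref{theorem:criterion}, the zeros of the non-constant ones, together with $0$ and $1$, form the required set.
\end{proof}

\section{A method to study K-stability}

The results above extend the procedure of \cite{GMG18} to K-stability as follows.
\begin{enumerate}[1.]
\item List the finite set $W_{n,M}$, where $M=M(d)$. The elements with $s=0$ test $t$-semistability in the sense of GIT.
\item For each element, find the auxiliary forms $q$ that give a test valuation of complexity at most $M$. Read $S(w)$ and $\beta(w)$ from the Hilbert series of $\ini_wJ$. This step depends on neither $(X,H)$ nor $c$.
\item For each variable $x_i$, let $V^+$ be the set of monomials $\mathbf m$ of degree $d$ in $x,y$ with
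\[
\langle\mathbf m,w\rangle+t\,w_i>(d+t)S(w)+\beta(w)/a .
\]
Consider the pairs with $f=F(x,q(x))$, where $F$ is supported on $V^+$, and with $\ell$ supported on the variables of weight at least $w_i$. By Theorem \ref{theorem:criterion}, up to a change of coordinates, these are exactly the pairs for which $(X,cD)$ is not K-semistable.
\item The K-semistable limits that replace them are among the varieties of Corollary \ref{corollary:formats}.
\end{enumerate}
The constant $M(d)$ can be computed from the proofs, but it is far too large for practical use. We have not determined its optimal value, nor which rings occur in Corollary \ref{corollary:formats} for a given degree.

\begin{thebibliography}{GMGS21}

\bibitem[AH20]{AH20} T.~Ananyan and M.~Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. \textbf{33} (2020).

\bibitem[BJ20]{BJ20} H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020).

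\bibitem[BLX22]{BLX22} H.~Blum, Y.~Liu and C.~Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. \textbf{171} (2022).

\bibitem[BLZ22]{BLZ22} H.~Blum, Y.~Liu and C.~Zhou, \emph{Optimal destabilization of K-unstable Fano varieties via stability thresholds}, Geom. Topol. \textbf{26} (2022).

\bibitem[BX19]{BX19} H.~Blum and C.~Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. \textbf{190} (2019).

\bibitem[Bou14]{Bou14} S.~Boucksom, \emph{Corps d'Okounkov}, Ast\'erisque \textbf{361} (2014).

\bibitem[BHJ17]{BHJ17} S.~Boucksom, T.~Hisamoto and M.~Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier \textbf{67} (2017).

\bibitem[Bou87]{Bou87} J.-F.~Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. \textbf{88} (1987).

\bibitem[DLT26]{DLT26} K.~DeVleming, J.~Li and S.~Torres, \emph{Weighted projective degenerations of $\PP^n$}, arXiv:2606.21660.

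\bibitem[DS14]{DS14} S.~Donaldson and S.~Sun, \emph{Gromov--Hausdorff limits of K\"ahler manifolds and algebraic geometry}, Acta Math. \textbf{213} (2014).

\bibitem[EKL95]{EKL95} L.~Ein, O.~K\"uchle and R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995).

\bibitem[Fuj19]{Fuj19} K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\QQ$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019).

\bibitem[Fuj90]{Fuj90} T.~Fujita, \emph{Classification theories of polarized varieties}, Cambridge University Press, 1990.

\bibitem[FL25]{FL25} M.~Fulger and V.~Lozovanu, \emph{Infinitesimal successive minima, partial jets and convex geometry}, arXiv:2503.11042.

\bibitem[GMG18]{GMG18} P.~Gallardo and J.~Martinez-Garcia, \emph{Variations of geometric invariant quotients for pairs, a computational approach}, Proc. Amer. Math. Soc. \textbf{146} (2018).

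\bibitem[GMGS21]{GMGS21} P.~Gallardo, J.~Martinez-Garcia and C.~Spotti, \emph{Applications of the moduli continuity method to log K-stable pairs}, J. London Math. Soc. \textbf{103} (2021).

\bibitem[Jia20]{Jia20} C.~Jiang, \emph{Boundedness of $\QQ$-Fano varieties with degrees and alpha-invariants bounded from below}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020).

\bibitem[Kol93]{Kol93} J.~Koll\'ar, \emph{Effective base point freeness}, Math. Ann. \textbf{296} (1993).

\bibitem[Kol04]{Kol04} J.~Koll\'ar, \emph{Seifert $G_m$-bundles}, arXiv:math/0404386.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Li17]{Li17} C.~Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017).

\bibitem[Li21]{Li21} C.~Li, \emph{On the stability of extensions of tangent sheaves on K\"ahler--Einstein Fano/Calabi--Yau pairs}, Math. Ann. \textbf{381} (2021).

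\bibitem[LL19]{LL19} C.~Li and Y.~Liu, \emph{K\"ahler--Einstein metrics and volume minimization}, Adv. Math. \textbf{341} (2019).

\bibitem[LWX21]{LWX21} C.~Li, X.~Wang and C.~Xu, \emph{Algebraicity of the metric tangent cones and equivariant K-stability}, J. Amer. Math. Soc. \textbf{34} (2021).

\bibitem[LX26]{LX26} K.~Liu and H.~Xu, \emph{K\"ahler--Einstein metrics on quartic hypersurfaces}, arXiv:2611.38927.

\bibitem[Liu22]{Liu22} Y.~Liu, \emph{K-stability of cubic fourfolds}, J. Reine Angew. Math. \textbf{786} (2022).

\bibitem[LX19]{LX19} Y.~Liu and C.~Xu, \emph{K-stability of cubic threefolds}, Duke Math. J. \textbf{168} (2019).

\bibitem[LXZ22]{LXZ22} Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022).

\bibitem[LZ22]{LZ22} Y.~Liu and Z.~Zhuang, \emph{On the sharpness of Tian's criterion for K-stability}, Nagoya Math. J. \textbf{245} (2022).

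\bibitem[LyZ26]{LyZ26} K.~Lyu and K.~Zhang, \emph{Quantized volume comparison for Fano manifolds, II}, arXiv:2608.17397.

\bibitem[SZZ23]{SZZ23} F.~Si, Z.~Zhang and C.~Zhou, \emph{Two results regarding the variation of K-moduli}, arXiv:2303.10963.

\bibitem[XZ21]{XZ21} C.~Xu and Z.~Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. \textbf{9} (2021).

\bibitem[Zhu21]{Zhu21} Z.~Zhuang, \emph{Optimal destabilizing centers and equivariant K-stability}, Invent. Math. \textbf{226} (2021).

\end{thebibliography}

\end{document}
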